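# Static decompositions: complete classification and causal rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Lorentzian and Riemannian manifolds with more than one global static decomposition, and all their decompositions. There is no hypothesis on dimension, curvature, completeness or topology. This answers questions of Sánchez–Senovilla and Gutiérrez–Olea. The Lorentzian case follows from a stronger rigidity theorem: in dimension at least three, the conformal structure of a product $(I\times L,-dt^2+h)$ determines the interval $I$ and the Riemannian manifold $(L,h)$ up to a common scale.

## 1. Introduction

Manifolds are smooth, connected and without boundary. Let $(M,\hat g)$ be an $n$-manifold that is Riemannian ($\varepsilon=1$) or Lorentzian ($\varepsilon=-1$).

A conformal Killing field $X$ is *conformally static* if $\varepsilon\hat g(X,X)>0$ everywhere and $X^\perp$ is integrable. It is *static* if it is moreover Killing. It is *standard static* if there is a global decomposition
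$$M=\mathbb R\times L,\qquad \hat g=f^2(\varepsilon\,dt^2+h),\qquad X=\partial_t,$$
where $f>0$ is a function on $L$ and $h$ is a Riemannian metric on $L$. One calls $(L,f^2h)$ the *base* and $h$ the *optical metric*. Fields are *proportional* if they differ by a constant factor. Proportional fields define the same decomposition.

### Previous results

- Sánchez and Senovilla [SS] proved that a standard static spacetime with compact base has only one decomposition (see also [ARR]). They asked for the full list of spacetimes for which uniqueness fails.
- Gutiérrez and Olea [GO1] found a necessary warped product form when the base is complete. They obtained a list of models if, in addition, the base has a point of positive curvature or $M$ is Einstein (compare Tod [To]). They asked for a more accurate classification, at least in dimensions 3 and 4. The noncompact problem is recorded as open in [CPR].
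- Casey, Dunajski, Gibbons and Warnick [CDGW] classified, locally, the four-dimensional spacetimes with two static fields that generate a group with two-dimensional orbits. Sonego [So] studied local conformal changes between metrics of the form $-dt^2+h$.
- For generalized Robertson–Walker (GRW) decompositions, the geodesically complete case was settled in [GO2].

### New results

**Theorem A.** *Every standard static spacetime of dimension $n\ge2$ is a warped product*
$$(N\times F,\ g_N+\lambda^2g_F)$$
*whose standard static fields are exactly the lifts of those of $F$. Here $N$ is Riemannian (possibly a point), $\lambda>0$ is a function on $N$, and $F$ is one of the following, with $k\geq 1$.*

| $F$ | standard static fields of $F$ |
|---|---|
| $(\mathbb R,-dt^2)$ | nonzero multiples of $\partial_t$ |
| Minkowski space $\mathbb R^{1,k}$ | timelike translations |
| universal anti-de Sitter space $\widetilde{AdS}_{k+1}$ | infinitesimal rotations of negative definite planes in $\mathbb R^{2,k}$ |

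*In particular, any two static decompositions of a spacetime differ by an isometry.*

The list requested in [SS] therefore consists exactly of the warped products with Minkowski or anti-de Sitter fibre. Their bases have infinite volume, and for $n\geq3$ they have a degenerate plane of zero lightlike sectional curvature at every point. This recovers the uniqueness criteria of [SS] and [GO1].

The next theorem uses only the conformal structure.

**Theorem B.** *Let $M=(I\times L,-dt^2+h)$ and $M'=(J\times L',-d\tau^2+h')$ have dimension $n\ge3$. Here $I,J$ are arbitrary open intervals and $L,L'$ are arbitrary Riemannian manifolds.*

1. *If $M$ and $M'$ are conformally diffeomorphic, then there is a diffeomorphism $M\to M'$ of the form*
$$(t,x)\mapsto(\pm ct+c_0,\Psi(x)),\qquad \Psi^*h'=c^2h,\quad c>0.$$
2. *Every conformal diffeomorphism $M\to M'$ has this form unless, after a constant rescaling of the metric of $M$, one of the following holds.*
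   - **(E)** *$I=\mathbb R$ and $L$ is a Riemannian product $\mathbb R\times N$.*
   - **(S)** *$I$ is unbounded or its length is a multiple of $\pi$. Moreover, $L$ is the unit sphere, the unit sphere minus a point, or an open suspension $\big((-\frac\pi2,\frac\pi2)\times N,\ dr^2+\cos^2r\,g_N\big)$.*
3. *In cases (E) and (S), $M$ has conformal automorphisms that are not of this form. Outside case (S), every conformal diffeomorphism $M\to M'$ is a homothety.*

A bijection between distinguishing spacetimes of dimension $n\geq3$ that preserves the chronological relation in both directions is a conformal diffeomorphism [HKM, Ma, PS]. Hence **the chronological order of a standard static or GRW spacetime of dimension at least three determines its optical metric up to scale.** This is a global phenomenon. On the Rindler wedge, time translation has a flat optical metric and the boost has a hyperbolic one [CDGW].

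**Theorem C.** *Every standard static Riemannian manifold of dimension $n\ge2$ is a multiply warped product*
$$\Big(N\times F_1\times\dots\times F_r,\ \ g_N+\sum_i\lambda_i^2g_{F_i}\Big)$$
*whose standard static fields are exactly the lifts of those of the individual $F_i$. Each $\lambda_i$ is a positive function on $N$, and each $F_i$ is a Euclidean or hyperbolic space.*

The method also removes the restrictions on dimension and orbits from the local classification in [CDGW].

**Theorem D.** *Let a Lorentzian manifold $M$ of dimension $n\ge3$ have two non-proportional static fields. Then every point has a neighbourhood of the form $(N\times F,g_N+\lambda^2g_F)$, where $F$ is Lorentzian of constant curvature and dimension at least $2$. On this neighbourhood every static field of $M$ is the lift of a static field of $F$.*

Section 6 gives two further consequences. It classifies GRW decompositions without completeness, and it proves the Lorentzian Lichnerowicz conjecture for conformally static compact manifolds.

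### Method and credits

We attach to a conformally static field a finite-dimensional space of functions with a quadratic form. Any two non-orthogonal fields turn out to share this space and to correspond to two planes in it (Section 3). A causality argument then shows that the ends of $I$ force these planes to intersect, except in one spherical situation (Section 4).

The link between conformal fields of a product and functions with pure trace Hessian is known [TNA], as is the geometry of such functions [Ta]. Our quadratic form is modelled on the tractor metric [BEG]. Proposition 5.2 adapts an idea of He, Petersen and Wylie [HPW], who obtained warped products from the Killing fields $v\nabla w-w\nabla v$ on complete Riemannian manifolds.

## 2. The function space of a conformally static field

We use three standard facts.

**(F1)** A conformal Killing field is determined by its 2-jet at a point in dimension at least 3. On a Riemannian surface it is determined by its restriction to an open set. A Killing field is determined by its 1-jet at a point.

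**(F2)** In dimension at least 3, or on a Riemannian surface, suppose $Z$ and $\chi Z$ are conformal Killing and $Z$ has no zeros. Then $\chi$ is constant, because the symmetric product $d\chi\cdot Z^\flat$ cannot be a nonzero multiple of the metric. The same holds for Killing fields in any dimension.

**(F3)** (Palais [Pa].) The complete fields in a finite-dimensional Lie algebra of vector fields form a subalgebra. A finite-dimensional Lie algebra of complete fields integrates to an action of a connected Lie group.

We assume $n\ge3$ except in Section 5.5. By (F1) and (F2), two non-proportional conformally static fields are pointwise independent on a dense open set.

For a metric $g$, functions $\sigma,\rho$, and a field $Z$ with $\mathcal L_Zg=2\varphi g$, put
$$\sigma\wedge\rho=\sigma\nabla\rho-\rho\nabla\sigma,\qquad Z\cdot\sigma=Z\sigma-\varphi\sigma .$$
For a space $U$ of functions, $\Lambda^2U$ denotes the span of the fields $\sigma\wedge\rho$ with $\sigma,\rho\in U$. Direct computation gives
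$$[Z,\sigma\wedge\rho]=(Z\cdot\sigma)\wedge\rho+\sigma\wedge(Z\cdot\rho).\tag{1}$$

Write $\equiv$ for equality of symmetric tensors modulo function multiples of $g$. If $g'=\Omega^{-2}g$, $\sigma'=\sigma/\Omega$ and $\rho'=\rho/\Omega$, then
$$\sigma'\wedge'\rho'=\sigma\wedge\rho,\qquad Z\cdot'\sigma'=\frac{Z\cdot\sigma}{\Omega},\qquad \operatorname{Hess}'\sigma'\equiv\frac1\Omega\Big(\operatorname{Hess}\sigma-\sigma\frac{\operatorname{Hess}\Omega}{\Omega}\Big).\tag{2}$$
The field $Z$ is Killing for $g'$ exactly when $Z\cdot\Omega=0$.

Let $X$ be conformally static. Its *ultrastatic metric* is $g=\hat g/|\hat g(X,X)|$. For this metric $X$ is a unit Killing field with integrable orthogonal distribution, so it is parallel. Locally, therefore, $g=\varepsilon\,dt^2+h$ and $X=\partial_t$.

The closed form $dt$ is globally defined. We assume it is exact, and say that $X$ has the *time function* $t$. A dot denotes $\partial_t$.

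For $\kappa\in\mathbb R$, let $V=V_\kappa(X)$ be the space of functions $\sigma$ satisfying
$$\operatorname{Hess}\sigma+\kappa\sigma\,dt^2=\psi_\sigma\,g\tag{3}$$
for some function $\psi_\sigma$. On a product domain, the mixed components of (3) say that $\sigma=\alpha(t)+u(x)$. The remaining components say that, for some constant $b$,
$$\ddot\alpha+\kappa\alpha=\varepsilon b,\qquad \operatorname{Hess}_hu=\psi_\sigma h,\qquad \psi_\sigma=b+\varepsilon\kappa u=\varepsilon(\ddot\sigma+\kappa\sigma).\tag{4}$$
In particular $d\psi_\sigma=\varepsilon\kappa(d\sigma-\dot\sigma\,dt)$. Thus $(\sigma,d\sigma,\psi_\sigma)$ satisfies a closed linear first-order system. It follows that $V$ is finite-dimensional and that its elements are determined by their restrictions to any open set.

The elements of $V$ that depend only on $t$ form the plane
$$Q=Q_\kappa(X)=\{\alpha(t):\ddot\alpha+\kappa\alpha=0\}.$$
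Note that $\dot\sigma\in Q$ for every $\sigma\in V$. Define
$$\langle\sigma,\rho\rangle=g(\nabla\sigma,\nabla\rho)-\sigma\psi_\rho-\rho\psi_\sigma+\varepsilon\kappa\sigma\rho.\tag{5}$$
By (3) and the formula for $d\psi_\sigma$, we have $d\langle\sigma,\sigma\rangle=0$. So (5) is a real symmetric bilinear form on $V$.

For $\sigma,\rho\in V$, the field $\sigma\wedge\rho$ is conformal Killing with $\varphi=\sigma\psi_\rho-\rho\psi_\sigma$. Substitution gives, for $\omega\in V$,
$$(\sigma\wedge\rho)\cdot\omega=\langle\rho,\omega\rangle\sigma-\langle\sigma,\omega\rangle\rho,\tag{6}$$
$$g(\sigma\wedge\rho,\sigma\wedge\rho)=\sigma^2\langle\rho,\rho\rangle-2\sigma\rho\langle\sigma,\rho\rangle+\rho^2\langle\sigma,\sigma\rangle.\tag{7}$$
By (1) and (6), $\Lambda^2U$ is a Lie algebra for every subspace $U\subset V$.

If $\sigma=\alpha+u$ and $\rho=\beta+v$, then
$$\sigma\wedge\rho=\varepsilon(\sigma\dot\rho-\rho\dot\sigma)\,\partial_t+\sigma\nabla v-\rho\nabla u.\tag{8}$$
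Hence $\Lambda^2Q=\mathbb RX$. Using (1) and $\dot\sigma,\dot\rho\in Q$, we obtain
$$(\operatorname{ad}_X^3+\kappa\operatorname{ad}_X)(\sigma\wedge\rho)=3[X,\dot\sigma\wedge\dot\rho]=0.\tag{9}$$

**Lemma 2.1.** *If $\operatorname{Hess}_hu_i=\psi_ih$ for $i=1,2$, then*
$$d\psi_1\wedge du_2+d\psi_2\wedge du_1=0,\qquad d\psi_i\wedge du_i=0.\tag{10}$$
*Consequently $V_\kappa(X)\ne Q_\kappa(X)$ for at most one value of $\kappa$.*

*Proof.* We have $R(A,B)\nabla u_i=d\psi_i(A)B-d\psi_i(B)A$. The skew symmetry of $R(A,B)$ gives (10).

Suppose $\alpha_i+u_i\in V_{\kappa_i}\setminus Q_{\kappa_i}$ with $\kappa_1\neq\kappa_2$, and work on a product domain. Each $du_i$ is nonzero on a dense set, and $d\psi_i=\varepsilon\kappa_i\,du_i$. So (10) gives $du_1\wedge du_2=0$. By (F2), $\nabla u_2=c\nabla u_1\neq0$ on some open set, with $c$ constant. There $\psi_2=c\psi_1$, and differentiating gives $\kappa_1=\kappa_2$, a contradiction. ∎

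## 3. Two fields share their function space

**Proposition 3.1.** *Let $X,Y$ be non-proportional conformally static fields with time functions $t,\tau$ and ultrastatic metrics $g$ and $g'=\Omega^{-2}g$. Suppose $g(X,Y)$ is not identically zero, which is automatic if $\varepsilon=-1$. Then $g(X,Y)\ne0$ on a dense set, and there are constants $\kappa,\kappa'$ such that*
$$\frac{\operatorname{Hess}\Omega}{\Omega}+\kappa\,dt^2-\kappa'\,d\tau^2\equiv0.\tag{11}$$

*Proof.* On a product domain write $Y=a\partial_t+W$, where $W$ is tangent to the slices. Let $\nabla^h$ and $d_h$ denote derivatives along the slices. The conformal Killing equation is equivalent to the first two equations below, and the third follows from them:
$$\mathcal L_Wh=2\dot a\,h,\qquad \dot W=-\varepsilon\nabla^ha,\qquad \operatorname{Hess}_ha=-\varepsilon\ddot a\,h.\tag{12}$$
We have $dY^\flat=-2\varepsilon\,dt\wedge d_ha+d_hW^\flat$. The condition $Y^\flat\wedge dY^\flat=0$ therefore gives
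$$a\,d_hW^\flat=2\,d_ha\wedge W^\flat.\tag{13}$$

If $[X,Y]=0$, then (12) shows that $a=dt(Y)$ is constant, hence nonzero. By (12) and (13), $Y$ is then Killing and closed, hence parallel. So $\Omega$ is constant, and (11) holds with $\kappa=\kappa'=0$.

Assume from now on that $[X,Y]\neq0$. By (F1), $[X,Y]$ vanishes on no open set. By (12), neither does $a$. This proves the density assertion.

*Step 1. Every nonempty open set contains a product domain on which $Y=\sigma\wedge\rho$, with $\sigma,\rho$ solving (3) for some constant $\kappa$.*

Choose a domain $I\times B$, with $B$ a ball, on which $a\ne0$ and on which $\nabla^ha$ is either identically zero or nowhere zero. Fix $t_0\in I$ and put $u=a(t_0,\cdot)$. By (13), the form $W^\flat/u^2$ is closed on the slice $t=t_0$. So on this slice
$$W=u\nabla v-v\nabla u$$
for some function $v$. By (12), $\operatorname{Hess}_hu=\psi_1h$ with $\psi_1=-\varepsilon\ddot a(t_0,\cdot)$, and
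$$u\operatorname{Hess}_hv-v\operatorname{Hess}_hu=\dot a\,h.$$
Hence also $\operatorname{Hess}_hv=\psi_2h$ for some function $\psi_2$.

We claim that, after shrinking $B$, there is a constant $\kappa$ with $d\psi_1=\varepsilon\kappa\,du$ and $d\psi_2=\varepsilon\kappa\,dv$.

If $\nabla^ha=0$, then $\psi_1=0$ and $\psi_2=\dot a/u$ is constant, so $\kappa=0$ works.

Otherwise, differentiating the last equation of (12) twice in $t$ shows that $\nabla\psi_1$ is conformal Killing on $B$. By (10) and (F2), $d\psi_1=\varepsilon\kappa\,du$ with $\kappa$ constant. By (10), the form $\theta=d\psi_2-\varepsilon\kappa\,dv$ satisfies $\theta\wedge du=\theta\wedge dv=0$. If $du\wedge dv\ne0$ somewhere, we shrink $B$ and get $\theta=0$. If not, (F2) gives $\nabla v=c\nabla u$. Then $\psi_2=c\psi_1$, and again $\theta=0$. This proves the claim.

By the claim and (4), there are solutions $\sigma=\alpha+u$ and $\rho=\beta+v$ of (3) with
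$$\alpha(t_0)=\dot\alpha(t_0)=\beta(t_0)=0,\qquad\dot\beta(t_0)=\varepsilon.$$
By (8), the conformal Killing field $Y-\sigma\wedge\rho$ vanishes on the slice $t=t_0$. Equations (12), applied to this field, show that its first two $t$-derivatives vanish on that slice too. By (F1) it is zero.

*Step 2. On such a domain, (11) holds for some constant $\kappa'$.*

Put $\sigma'=\sigma/\Omega$ and $\rho'=\rho/\Omega$. Since $Y^\flat=\varepsilon\Omega^2d\tau$, we have
$$\sigma'd\rho'-\rho'd\sigma'=\varepsilon\,d\tau.$$
Exterior differentiation gives $d\sigma'\wedge d\rho'=0$. Wedging the displayed identity with $d\sigma'$ and with $d\rho'$ then shows that $\sigma'$ and $\rho'$ are locally functions of $\tau$.

As $Y$ is Killing for $g'$, (2) gives $Y\sigma'=(Y\cdot\sigma)/\Omega$, and likewise for $\rho'$. By (6), $Y$ acts on $\operatorname{span}(\sigma',\rho')$ by a constant trace-free matrix of determinant
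$$\kappa'=\langle\sigma,\sigma\rangle\langle\rho,\rho\rangle-\langle\sigma,\rho\rangle^2 .$$
The square of this matrix is $-\kappa'$ times the identity, so $\operatorname{Hess}'\sigma'=-\kappa'\sigma'\,d\tau^2$. On the other hand, (2) and (3) give
$$\operatorname{Hess}'\sigma'\equiv-\sigma'\Big(\kappa\,dt^2+\frac{\operatorname{Hess}\Omega}\Omega\Big).$$
The same two formulas hold for $\rho'$. Since $\sigma'$ and $\rho'$ have no common zero, (11) follows.

*Step 3. The constants do not depend on the domain.*

By (9), $\operatorname{ad}_X^3Y=-\kappa[X,Y]$ on the domain, hence on $M$ by (F1). This determines $\kappa$.

By (2) and (11), on the domain the functions in $\Omega^{-1}Q_\kappa(X)$ solve the equation defining $V_{\kappa'}(Y)$. So (9) applies with $X$ and $Y$ exchanged. It gives $\operatorname{ad}_Y^3X=-\kappa'[Y,X]$, which determines $\kappa'$.

Thus (11) holds with fixed constants on a dense set, and therefore everywhere. ∎

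By (2) and (11),
$$V_\kappa(X)=\Omega\,V_{\kappa'}(Y).$$
This identification preserves $\wedge$ and the action $Z\cdot$. By (6) it also preserves the bilinear forms. We therefore have **one space $V$ containing two distinct planes**
$$Q=Q_\kappa(X),\qquad P=\Omega\,Q_{\kappa'}(Y),\qquad\text{with}\quad\Lambda^2Q=\mathbb RX,\quad\Lambda^2P=\mathbb RY.$$
By Lemma 2.1, $\kappa$ depends only on $X$, and $\kappa'$ only on $Y$.

## 4. Proof of Theorem B

Identify $M$ and $M'$ by a conformal diffeomorphism, and put $X=\partial_t$, $Y=\partial_\tau$. Reversing $\tau$ if necessary, we may assume both are future directed.

The diffeomorphism has the form in part 1 exactly when $X$ and $Y$ are proportional. Assume they are not, and use the notation of Section 3 with $\varepsilon=-1$. To prove part 1, it suffices to find a conformal automorphism of $M$ taking $X$ to a constant multiple of $Y$.

### 4.1 The ends of the interval

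In any such product, complete or not, the chronological relation is
$$(t_1,x_1)\ll(t_2,x_2)\iff t_2-t_1>d_h(x_1,x_2),$$
where $d_h$ now denotes distance. Put $t_+=\sup I$ and $\tau_+=\sup J$. The next two lemmas also hold with time reversed, and with $X$ and $Y$ exchanged.

**Lemma 4.1.** *Along every $X$-orbit, $\tau\to\tau_+$ as $t\to t_+$. If $t_+=\infty$, then $\tau_+=\infty$.*

*Proof.* Write the orbit in the second splitting as $\gamma(\tau)=(\tau,y(\tau))$. It is timelike, so $y$ has speed less than 1.

Suppose $\tau\to\tau_*<\tau_+$ along $\gamma$. Choose a value $\tau_1$ attained on $\gamma$ and $\tau_2\in J$ such that $\tau_2-\tau_*>\tau_*-\tau_1$. Then $\gamma(\tau)\ll p:=(\tau_2,y(\tau_1))$ for all $\tau\in[\tau_1,\tau_*)$. Hence $t<t(p)<t_+$ along $\gamma$, which is false.

Now suppose $t_+=\infty$ and $\tau_+<\infty$. In the first splitting we see that every point of $M$ precedes all sufficiently late points of $\gamma$. For the point $(\tau_0,y_0)$ of the second splitting, this gives $d_{h'}(y_0,y(\tau))<\tau_+-\tau_0$ for late $\tau$. As $\tau_0$ is arbitrary, $y(\tau)\to y_0$. This cannot hold for every $y_0\in L'$. ∎

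**Lemma 4.2.**

(a) *If $t_+<\infty$, then $P\cap Q$ contains a nonzero function of $t$ that vanishes at $t_+$.*

(b) *If $t_+=\infty$ and $\kappa=-\mu^2$ with $\mu\geq0$, then $\kappa'=-\mu'^2$ for some $\mu'\ge0$. Moreover, $\nu'=\Omega e^{-\mu'\tau}\in P$ is a constant multiple of $\nu=e^{-\mu t}\in Q$.*

*Proof.* (a) By Lemma 4.1, $\tau_+<\infty$. Take a basis $s,c$ of $Q_{\kappa'}(Y)$ with $s(\tau_+)=0$ and $c(\tau_+)=1$. By (4), every element of $V$ extends smoothly to $\mathbb R\times L$. So along each $X$-orbit $\Omega c$ stays bounded as $t\to t_+$, and
$$\Omega s=(\Omega c)\,\frac sc\longrightarrow0 .$$
Writing $\Omega s=\alpha(t)+u(x)$, we get $u(x)=-\alpha(t_+)$ for all $x$. Thus $\Omega s$ depends only on $t$, so it lies in $Q$, and it vanishes at $t_+$.

(b) By (4), every $\sigma\in V$ has the form
$$\sigma=c_+e^{\mu t}+c_0(x)+c_-e^{-\mu t}\quad(\mu>0),\qquad \sigma=c_+t^2+c_1t+c_0(x)\quad(\mu=0).$$
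On an $X$-orbit such a function either vanishes identically or has at most two zeros. Since $\tau\to\infty$ along the orbit, $\kappa'>0$ is impossible: the function $\Omega\sin(\sqrt{\kappa'}\tau)\in V$ would have infinitely many isolated zeros there. So $\kappa'\leq0$.

From (4) and (5),
$$\langle\nu,\sigma\rangle=\nu(\ddot\sigma+\mu\dot\sigma),$$
which is a nonzero constant times the leading coefficient $c_+$. In particular $\langle\nu,\nu\rangle=0$, and by symmetry $\langle\nu',\nu'\rangle=0$.

The plane $P$ contains a function $\rho$ with $\rho/\nu'\to\infty$ as $\tau\to\infty$, namely $\Omega e^{\mu'\tau}$ or $\Omega\tau$. So $\nu'$ does not have the maximal growth rate along $X$-orbits. Its coefficient $c_+$ therefore vanishes, that is, $\langle\nu,\nu'\rangle=0$.

Put $\eta=\nu'/\nu$. By (7), the field $\nu\wedge\nu'=\nu^2\nabla\eta$ is everywhere null or zero. Now $\eta$ equals $c_0(x)e^{\mu t}+c_-$ or $c_1t+c_0(x)$, and it is positive for all large $t$. Hence $X\eta\ge0$ everywhere. By symmetry $Y(1/\eta)\ge0$, that is, $Y\eta\le0$.

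A nonzero null vector has inner products of the same strict sign with all future timelike vectors. Hence $\nabla\eta=0$. ∎

Since $P\ne Q$, all functions supplied by Lemma 4.2 at the two ends of $I$ are proportional.

### 4.2 The case $\kappa\le0$

Here Lemma 4.2 applies at both ends. A nonzero element of $Q$ has at most one zero on $\mathbb R$, and an exponential has none. So both ends are infinite. Then $e^{-\mu t}$ and $e^{\mu t}$ are proportional, so $\kappa=0$.

Lemma 4.2(b) gives $\kappa'\le0$. By symmetry, $J=\mathbb R$ and $\kappa'=0$. The same lemma now says that $\Omega$ is constant, so the given diffeomorphism is a homothety.

Thus $Y=a\partial_t+W$ is parallel for $g$, and $W$ is a nonzero parallel field on $L$. It is complete because $Y$ is, and it is a constant multiple of the gradient of $\tau(0,\cdot)$. Its flow therefore splits $L$ as $\mathbb R\times N$. This is case (E).

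A boost of the first factor of $M=\mathbb R^{1,1}\times N$ takes $X$ to a multiple of $Y$. Such boosts also prove the first assertion of part 3 in case (E).

### 4.3 The case $\kappa>0$

By Section 4.2 with $X$ and $Y$ exchanged, $\kappa'>0$. Rescale $g$ so that $\kappa=1$. By (4) and (5), there is an orthogonal decomposition
$$V=Q\oplus E,\qquad Q=\operatorname{span}(\cos t,\sin t),\qquad E=\{u\in C^\infty(L):\operatorname{Hess}_hu=-uh\}.$$
The form is $-(q^2+\dot q^2)$ on $Q$ and $u^2+|\nabla u|^2$ on $E$. Since $\kappa'>0$, the plane $P$ is also negative definite. So $P$ is the graph of a nonzero linear map $T:Q\to E$ of norm less than 1.

If $I$ has a finite end, translate and reverse time so that $\inf I=0$. Lemma 4.2(a) then gives $\sin t\in P$, so $T(\sin t)=0$. If the other end $t_+$ is also finite, then $\sin(t-t_+)$ is proportional to $\sin t$, so $t_+\in\pi\mathbb Z$. Hence $I$ is as stated in (S).

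Let
$$E_c=\{u\in E:\nabla u\text{ is complete on }L\}.$$
The fields $\nabla u$ and the Killing fields $[\nabla u,\nabla v]=u\nabla v-v\nabla u$, for $u,v\in E$, span a finite-dimensional Lie algebra. By (F3), $E_c$ is a linear subspace.

**Lemma 4.3.** $T(Q)\subset E_c$.

*Proof.* Put $v=T(\cos t)$, so that $\sup|v|<1$, and consider
$$Z=\sin t\wedge(\cos t+v)=(1+v\cos t)\,\partial_t+\sin t\,\nabla v.$$
We claim that $t$ takes all values in $I$ along every $Z$-orbit.

If $I$ has a finite end, $Z$ is proportional to $Y$, and Lemma 4.1 applies. If $I=\mathbb R$, then $J=\mathbb R$ and $Y$ is complete. It is proportional to $(\sin t+T(\sin t))\wedge(\cos t+v)$. Subtracting from this field its image under the isometry $t\mapsto-t$ gives $2Z$. So $Z$ is complete by (F3). The claim follows because $Zt\ge1-\sup|v|>0$.

Fix $t_1<t_2$ in $I\cap(0,\pi)$. Along $Z$-orbits,
$$\frac{dx}{dt}=\frac{\sin t}{1+v\cos t}\,\nabla v,$$
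and on $[t_1,t_2]$ the coefficient is at least a fixed $\delta>0$. Follow the orbit through $(t_1,x)$ forwards and the orbit through $(t_2,x)$ backwards. This shows that the integral curve of $\nabla v$ through any $x$ exists for time $\delta(t_2-t_1)$ in both directions. Hence $v\in E_c$.

If $I$ has a finite end, $T(Q)=\mathbb Rv$ and we are done. If $I=\mathbb R$, translating $t$ gives $T(\cos(t-t_0))\in E_c$ for every $t_0$. ∎

**The automorphism.** Let $q\in Q$ and $u\in E_c$ satisfy $\langle q,q\rangle=-1$ and $\langle u,u\rangle=1$. The field
$$q\wedge u=u\dot q\,\partial_t+q\nabla u$$
is complete on $\mathbb R\times L$, because $\nabla u$ is complete and $u,q,\dot q$ are bounded. By (6) it acts on $V$ as the infinitesimal boost $q\mapsto u$, $u\mapsto q$. By (1), its flow acts on $\Lambda^2V$ through the corresponding boosts.

Choose an orthonormal basis $q_1,q_2$ of $Q$ with $Tq_1\perp Tq_2$. Write $Tq_i=\tanh(s_i)\,u_i$, where $u_i\in E_c$ is a unit vector or zero. The two boosts with parameters $s_1,s_2$ carry $Q$ to $P$. So the corresponding composition of flows carries $X$ to a multiple of $Y$.

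If $I$ has a finite end, take $q_1=\cos t$, $q_2=\sin t$ and $u_2=0$. Only the flow of $\cos t\wedge u_1$ is then needed. This field is tangent to the slices $t\in\pi\mathbb Z$, so its flow preserves $I\times L$. This proves part 1.

**The manifold $L$.** Since $T\neq0$, there is $u\in E_c$ with $u^2+|\nabla u|^2=1$. Its critical points have $u=\pm1$ and are nondegenerate, hence isolated. Their complement $L^\circ$ is connected because $\dim L\ge2$.

Along each nonconstant orbit of $\nabla u$, the function $u$ increases from $-1$ to $1$. So the flow identifies $L^\circ$ with $(-\frac\pi2,\frac\pi2)\times N$, where $N=u^{-1}(0)$ is connected and $u=\sin r$. From $|\nabla r|=1$ and $\mathcal L_{\nabla u}h=-2uh$ we obtain
$$h=dr^2+\cos^2r\,g_N\quad\text{on }L^\circ.$$

Suppose $u$ has a critical point. The nearby level sets contain small spheres around it. Since the regular level sets are connected, $N$ is a sphere, and $u$ has at most one maximum point and one minimum point. In polar coordinates at the critical point, $h=d\varrho^2+\sin^2\varrho\,g_N$. Smoothness forces $g_N$ to be the unit round metric. So $L$ is the unit sphere or the unit sphere minus a point. This gives (S) and proves part 2.

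Conversely, in case (S) the function $u=\sin r$ belongs to $E_c$. Translate $t$ so that the finite ends of $I$ lie in $\pi\mathbb Z$. The flow of $\cos t\wedge u$ then preserves $M$ and moves the line $\mathbb RX$. Together with Section 4.2, this proves part 3. ∎

## 5. Proofs of Theorems A, C and D

### 5.1 The warped product

Call two static fields of $(M,\hat g)$ *adjacent* if their inner product is not identically zero. Let $\mathcal C$ be a set of static fields with time functions. Assume that $\mathcal C$ is connected under adjacency and that its members are not all proportional.

Write $|X|=|\hat g(X,X)|^{1/2}$. By Section 3, each $X\in\mathcal C$ has a well-defined constant $\kappa$. The space $\hat V=|X|\,V_\kappa(X)$ and its bilinear form do not depend on $X\in\mathcal C$. By (2), formulas (6) and (7) hold in $\hat V$ with $\hat g$ in place of $g$. Put
$$P_X=|X|\,Q_\kappa(X),\qquad U=\sum_{X\in\mathcal C}P_X,\qquad \dim U=d+1\ge3.$$

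**Lemma 5.1.** *All fields in $\Lambda^2U$ are Killing for $\hat g$.*

*Proof.* Let
$$K_X=\{w\in\hat V:\ q\wedge w\text{ is Killing for all }q\in P_X\}.$$
Compute in the ultrastatic metric of $X$, identifying $\hat V$ with $V_\kappa(X)$. Put $\omega=1/|X|$, which is independent of $t$. The field $\sigma\wedge\rho$ is Killing for $\hat g$ exactly when
$$0=(\sigma\wedge\rho)\cdot\omega=\sigma\ell(\rho)-\rho\ell(\sigma),\qquad\text{where}\quad\ell(\sigma)=g(\nabla\sigma,\nabla\omega)-\psi_\sigma\omega.$$
By (4), $\ell(\sigma)$ is independent of $t$, and $\ell(Q)=0$. Hence $K_X=\ker\ell$, and $\Lambda^2K_X$ consists of Killing fields.

Let $Y=\sigma\wedge\rho\in\mathcal C$ be adjacent to $X$. Then $\sigma\ell(\rho)=\rho\ell(\sigma)$, and differentiating gives $\dot\sigma\ell(\rho)=\dot\rho\ell(\sigma)$. By (8) and Proposition 3.1, $\sigma\dot\rho-\rho\dot\sigma\ne0$ on a dense set. So $\ell(\sigma)=\ell(\rho)=0$, that is, $P_Y\subset K_X$.

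It follows that $K_X\subset K_Y$, and by symmetry $K_X=K_Y$. Since $\mathcal C$ is connected, $U\subset K_X$. ∎

**Proposition 5.2.** *There are a $d$-dimensional space $F$ of constant curvature and of the same index as $M$, a submersion $\pi:M\to F$, and a function $\lambda>0$, with the following properties.*

(a) *Locally $\hat g=g_N+\lambda^2g_F$ is a warped product with projection $\pi$ to the fibre. The fields in $\Lambda^2U$ are the lifts of the Killing fields of $F$.*

(b) *Suppose that a subalgebra of complete fields in $\Lambda^2U$ generates a transitive group on $F$, and that $\pi$ lifts to the universal cover $\tilde F$. Then globally $(M,\hat g)=(N\times\tilde F,\ g_N+\lambda^2g_{\tilde F})$.*

*Proof.* Fix $X\in\mathcal C$. For $p\in M$ let $e_p\in U^*$ be evaluation at $p$. It is nonzero because the functions in $P_X$ have no common zero. Put $U_p=\ker e_p$. The values at $p$ of the fields in $\Lambda^2U$ form the space
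$$D_p=\{\nabla w(p):w\in U_p\}.$$

Suppose $w\in U_p$ and $\nabla w(p)=0$. Then each Killing field $q\wedge w$, with $q\in P_X$, has zero 1-jet at $p$ and so vanishes. This forces $w=0$. Hence $w\mapsto\nabla w(p)$ is an isomorphism $U_p\to D_p$, and by (7) it is an isometry.

So $D$ has constant rank $d$. It is integrable because $\Lambda^2U$ is a Lie algebra. It contains $X$, so it is nondegenerate and has the same index as $M$.

Since every hyperplane $U_p$ is nondegenerate, there are two possibilities.

- The form on $U$ is nondegenerate. Then $\langle e_p,e_p\rangle$ has a constant sign $\delta=\pm1$ for the dual form. Put $\lambda(p)=|\langle e_p,e_p\rangle|^{1/2}$. Let $F$ be the component of $\{\xi\in U^*:\langle\xi,\xi\rangle=\delta\}$ containing the points $e_p/\lambda(p)$.
- The radical of $U$ is spanned by a nowhere vanishing function $w_0$, which we take to be positive. Put $\lambda=w_0$ and $\delta=0$. Let $F=\{\xi\in U^*:\xi(w_0)=1\}$, with the flat metric dual to the form on $U/\mathbb Rw_0$.

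In both cases set $\pi(p)=e_p/\lambda(p)$. Each $w\in U$ defines a function $\bar w(\xi)=\xi(w)$ on $F$, and
$$\pi^*\bar w=w/\lambda,\qquad g_F(\nabla\bar w_1,\nabla\bar w_2)=\langle w_1,w_2\rangle-\delta\,\bar w_1\bar w_2.$$
The fields $\bar w_1\wedge\bar w_2$ span the Killing algebra of $F$. By the last formula they also satisfy (6) and (7).

By (6), $\Lambda^2U$ acts on $U$ by skew maps that annihilate the radical. So it annihilates $\lambda$. Comparing (6) on $M$ and on $F$ now shows that $w_1\wedge w_2$ is $\pi$-related to $\bar w_1\wedge\bar w_2$. Hence $d\pi$ maps $D_p$ isomorphically onto $T_{\pi(p)}F$. Comparing (7) on $M$ and on $F$ gives $\hat g=\lambda^2\pi^*g_F$ on $D$.

For $w\in U_p$ we have $d(w/\lambda)_p=dw_p/\lambda(p)$. So $\ker d\pi\subset D^\perp$, and equality holds by dimension. The tensor $\hat g-\lambda^2\pi^*g_F$ therefore has kernel $D$. It is invariant under $\Lambda^2U$, as is $\lambda$. Both descend to the local leaf space $N$ of $D$, which proves (a).

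For (b), let $G$ be the simply connected group of the subalgebra. It acts on $M$ by (F3), and it acts transitively on $\tilde F$. The lift $\tilde\pi$ is equivariant. Each $G$-orbit in $M$ is tangent to $D$, so it maps to $\tilde F$ by an equivariant local diffeomorphism of homogeneous spaces. Such a map is a covering, hence a diffeomorphism.

Thus a fibre $N=\tilde\pi^{-1}(o)$ meets every orbit exactly once, transversally. The map $(y,\gamma o)\mapsto\gamma y$, for $\gamma\in G$, is then a diffeomorphism $N\times\tilde F\to M$. The metric is given by (a). ∎

### 5.2 Proof of Theorem D

On a ball around the given point, all static fields have time functions. They are pairwise adjacent because they are timelike. Apply Proposition 5.2(a) to this ball. ∎

### 5.3 Proof of Theorem A for $n\ge3$

A static field $X$ is standard exactly when it is complete and $X^\flat/\hat g(X,X)$ is exact. Consequently a Killing field on the fibre of a warped product is standard static if and only if its lift is. We use this here and in Section 5.4.

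Let $\mathcal C$ be the set of all standard static fields. If they are all proportional, take $F=\mathbb R$. Otherwise fix $X\in\mathcal C$ and put $f=|X|$. Section 4 applies to $X$ and each non-proportional $Y\in\mathcal C$. Since $\kappa$ depends only on $X$, all these pairs fall under the same case.

*Case $\kappa=0$.* By Section 4.2, $P_Y=f\operatorname{span}(1,\tau)$ for each $Y\in\mathcal C$. The function $f$ lies in the radical of each $P_Y$, hence in the radical of $U$. So $F$ is Minkowski space.

Each $Y$ has the form $f\wedge w$, and so projects to a timelike translation. These translations span all translations of $F$, because the planes $P_Y$ span $U$. By (F3), Proposition 5.2(b) applies.

*Case $\kappa=1$ after rescaling $X$.* By Lemma 4.3, $U=f(Q\oplus E_0)$ for a subspace $E_0\subset E_c$ of some dimension $k\ge1$. So $U\cong\mathbb R^{2,k}$. Since $F$ is Lorentzian, it is the anti-de Sitter quadric, diffeomorphic to $S^1\times\mathbb R^k$.

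The fields $X$ and $q\wedge u$, for $q\in Q$ and $u\in E_0$, are complete by Section 4.3. They generate $\Lambda^2U$, which therefore consists of complete fields.

The angular coordinate of $\pi(p)$ is the argument of $(f\cos t,f\sin t)$ at $p$. So the real function $t$ provides a lift of $\pi$ to $\tilde F$, and Proposition 5.2(b) applies. Each $Y\in\mathcal C$ projects to an infinitesimal rotation of the negative definite plane $P_Y$.

In both cases the isometries of $\tilde F$ act transitively, up to constant factors, on the fields listed in the theorem. These isometries lift to isometries of $M$. So every listed field occurs, and any two decompositions differ by an isometry. ∎

### 5.4 Proof of Theorem C for $n\ge3$

Let $\mathcal C$ be a connected component, under adjacency, of the set of standard static fields. Let $\mathfrak g$ be the Lie algebra it generates. By (F3), $\mathfrak g$ consists of complete Killing fields.

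If the members of $\mathcal C$ are proportional to one field $X$, put $F=\mathbb R$, $\pi=t$, $\lambda=|X|$ and $D=\mathbb RX$. Otherwise use the notation of Proposition 5.2. We claim that $\mathfrak g$ spans $D_p$ at some point $p$.

Choose finitely many fields $Y_i\in\mathcal C$, connected under adjacency, whose planes span $U$. By Proposition 3.1 there is a point $p$ at which every adjacent pair among them has nonzero inner product.

Take such a pair $X$ and $Y=\sigma\wedge\rho$, written as in (8). The spatial parts of $Y$ and $[X,Y]$ are
$$\sigma\nabla v-\rho\nabla u\qquad\text{and}\qquad\dot\sigma\nabla v-\dot\rho\nabla u.$$
Since $\sigma\dot\rho-\rho\dot\sigma\ne0$ at $p$, the span of $X,Y,[X,Y]$ at $p$ contains $X,\nabla u,\nabla v$. So it contains $\nabla w(p)$ for all $w\in(P_X+P_Y)\cap U_p$.

These subspaces span $U_p$. Indeed, choose $w_i\in P_{Y_i}$ with $w_i(p)=1$. Then $U_p$ is spanned by the lines $P_{Y_i}\cap U_p$ and the differences $w_i-w_j$ for adjacent pairs. This proves the claim.

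The group generated by $\mathfrak g$ thus has an open orbit in the Riemannian manifold $F$. That orbit is homogeneous, hence complete, hence all of $F$. As $d\ge2$, the space $F$ is a simply connected space form, and Proposition 5.2(b) applies. It is not a sphere, because it carries a standard static field.

Now let $\mathcal C_i$ be the different components, with associated objects $\mathfrak g_i,F_i,\pi_i,\lambda_i,D_i$. Fields from different components are everywhere orthogonal, so they commute by (12).

Suppose a field $Z$ commutes with, and is orthogonal to, two Killing fields $X$ and $Y$. Then
$$\hat g([X,Y],Z)=X\hat g(Y,Z)-\hat g(Y,[X,Z])=0.$$
Hence the algebras $\mathfrak g_i$ commute and the distributions $D_i$ are mutually orthogonal. In particular there are at most $n$ components.

For $j\ne i$, the algebra $\mathfrak g_j$ preserves $\pi_i$, since $D_j\subset D_i^\perp=\ker d\pi_i$. It also preserves the lengths of the fields in $\mathcal C_i$, so it preserves $\lambda_i$.

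Thus $(\pi_1,\dots,\pi_r):M\to\prod F_i$ is equivariant for the product of the groups. The proof of Proposition 5.2(b) gives $M=N\times\prod F_i$. The invariant tensor $\hat g-\sum\lambda_i^2\pi_i^*g_{F_i}$ has kernel $\bigoplus D_i$ and descends to $N$, as do the $\lambda_i$.

Every standard static field belongs to some $\mathcal C_i$, so it is a lift from $F_i$. The first paragraph of Section 5.3 completes the proof. ∎

### 5.5 Dimension two

If all standard static fields of $M$ are proportional, take $F=\mathbb R$. Otherwise apply the three-dimensional result to the metric product $M\times S^1$. The standard static fields of $M$ lift to standard static fields of this product. By (F1) and (F2), they span $TM$ on a dense set.

The total fibre, $F$ or $\prod F_i$, is contractible, so it is not all of $M\times S^1$. It therefore has dimension 2, and its tangent distribution is $TM$. So $M$ is, up to scale, $\mathbb R^{1,1}$, $\widetilde{AdS}_2$, $\mathbb R^2$ or $\mathbb H^2$. Theorems A and C follow, with $N$ a point. ∎

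## 6. Two further consequences

A *GRW decomposition* of a spacetime presents it as a product of an open interval and a Riemannian manifold $(L,h)$, with metric $-ds^2+\phi(s)^2h$. Decompositions with the same two foliations are identified.

**Corollary 6.1.** *Any two GRW decompositions of a spacetime of dimension $n\ge3$ differ by an isometry. There is more than one exactly when the spacetime is a metric product $\mathbb R^{1,1}\times N$ or, up to scale,*
$$(\mathbb R\times L,\ -ds^2+\cosh^2s\;h)$$
*with $L$ one of the manifolds in (S).*

When $L$ is the sphere this is de Sitter space, the complete example found in [GO2].

*Proof.* In conformal time, two distinct decompositions give
$$\hat g=\omega(t)^{-2}g=\zeta(\tau)^{-2}g',$$
so $\omega=\Omega\zeta$. By (2) and (11),
$$(\omega_{tt}+\kappa\omega)\,dt^2\equiv\Omega\,(\zeta_{\tau\tau}+\kappa'\zeta)\,d\tau^2 .$$
The difference of the two sides has rank at most $2<n$, so it is zero. As $dt$ and $d\tau$ are independent on a dense set, both sides vanish. Hence $\omega\in P\cap Q$.

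If $\kappa=0$, then $\omega$ is a positive affine function on $\mathbb R$, hence constant. The boosts of Section 4.2 are then isometries of $\hat g$.

If $\kappa=1$, then $I$ has length at least $\pi$ and $\omega\in Q$ is positive on $I$. So we may take $I=(0,\pi)$ and $\omega=c\sin t$. By (6), $(\cos t\wedge u)\cdot\sin t=0$. The flows used in Section 4.3 are therefore isometries of $\hat g$. Finally, the substitution $\cosh s=1/\sin t$ gives
$$\frac{-dt^2+h}{\sin^2t}=-ds^2+\cosh^2s\;h.$$

Conversely, on each listed spacetime these isometries move the decomposition. ∎

The Lorentzian Lichnerowicz conjecture concerns compact Lorentzian manifolds of dimension at least 3. It asserts that such a manifold is conformally flat if its conformal group preserves no metric in the conformal class. Theorem B gives the conformally static case.

**Corollary 6.2.** *Let $M$ be a compact Lorentzian manifold of dimension $n\ge3$ with a conformally static field $X$. Then either every conformal transformation preserves the ultrastatic metric $g$ of $X$, or the universal cover of $M$ is conformal to the Einstein universe $\mathbb R\times S^{n-1}$.*

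*Proof.* The field $X$ is parallel for the complete Riemannian metric $g+2\,dt^2$. So the universal cover of $(M,g)$ is a product $\mathbb R\times L$ with $L$ complete. The only complete manifold in (S) is the sphere.

If $L$ is not a round sphere, Theorem B shows that every conformal transformation of $M$ lifts to a homothety, and so is a homothety of $g$. Since $M$ has finite volume, it is an isometry. ∎
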